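# A short proof that iterated toric fibre products are defined in bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma and Oosterhof proved that iterated toric fibre products of finitely many Hadamard-stable varieties are defined in uniformly bounded degree. Consequently, Markov random fields glued from finitely many graphs along a common subgraph have bounded Markov degree. We give a short direct proof, valid over any field, by induction on a multidegree. The only result used without proof is Hilbert's basis theorem.

## 1. Introduction

Fix a field $K$ and an integer $r\ge 0$. For vectors $x=(x^1,\dots,x^r)\in\prod_j K^{d_j}$ and $y=(y^1,\dots,y^r)\in\prod_j K^{d'_j}$, put
$$x*y=(x^1\otimes y^1,\dots,x^r\otimes y^r).$$
The *toric fibre product* $X*Y$ of two sets of such vectors is the Zariski closure of $\{x*y: x\in X,\ y\in Y\}$. A set is *Hadamard-stable* if it contains the all-one vector $\mathbf 1$ and is closed under coordinatewise multiplication. A *binomial* is a difference of two monomials.

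**Theorem 1** (Draisma–Oosterhof [DO]). *For $i=1,\dots,s$, let $X_i\subseteq\prod_{j=1}^rK^{d_{ij}}$ be Hadamard-stable. There is a number $D$ such that, for all $a_1,\dots,a_s\ge0$, the ideal of $X_1^{*a_1}*\cdots*X_s^{*a_s}$ is generated by binomials of degree at most $D$.*

In [DO] the $X_i$ are Zariski-closed. We will not need this assumption.

### Previous work

Sullivant [S] introduced toric fibre products and described their generators in codimension zero. Rauh and Sullivant proved uniform bounds under additional hypotheses and conjectured a bound for all glued Markov random fields [RS1]. They also obtained the bound 12 for the binary models of the graphs $K_{3,N}$ [RS2]. Theorem 1 settled their conjecture.

The proof in [DO] is the only proof of Theorem 1 that I know of. It has four parts:

1. Maclagan's theorem on monomial ideals [M], which is quoted.
2. A new well-quasi-ordering theorem for matrices with arbitrarily many columns, derived from part 1 by a minimal bad sequence argument.
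3. A Gröbner argument over the category of ordered surjections, following Sam and Snowden [SS], which shows that the coordinate rings of rank-one tensors form a Noetherian $\mathbf{Fin}^{\mathrm{op}}$-algebra.
4. Extensions of this Noetherianity theorem to general $r$ and $s$.

### What is new

The contribution of this paper is a proof that dispenses with parts 2–4. The Noetherianity theorem of [DO] is neither used nor reproved. Part 1 is proved here from scratch, in a few lines.

The idea is as follows. A monomial on a product of $n$ factors is a table with $n$ columns, and all its columns have the same multidegree in $\mathbb N^r$. In [DO], the columns of a large table must be matched with those of a small table by an ordered surjection, so that leading terms are preserved. This requirement is the reason for part 2. We measure progress by the multidegree alone. Each column can then be rewritten independently of the others, and the number and order of the columns play no role.

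Two ingredients are borrowed. Separating the moves that preserve the multidegree from those that change it follows [RS1], and our treatment of the former is Sullivant's lifting argument [S]. Applying Maclagan's theorem to sets of monomials indexed by degrees follows her proof that there are finitely many atomic fibres [M, §3]. Hemmecke and Schultz [HS] use her theorem similarly in stochastic integer programming.

Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 give the application and the variants stated in [DO].

## 2. A lemma on monomials

Fix finitely many variables. Say that a set $F$ of monomials *divides* a monomial $w$ if some member of $F$ divides $w$. Say that $F$ divides a set $F'$ if it divides every member of $F'$.

**Lemma 2** (Maclagan). *Every family $\mathcal F$ of finite sets of monomials has a finite subfamily $\mathcal F_0$ such that each set in $\mathcal F$ is divisible by a set in $\mathcal F_0$.*

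*Proof.* Otherwise we can choose $F_1,F_2,\ldots\in\mathcal F$ successively so that, whenever $p<q$, some $u_{pq}\in F_q$ is not divisible by $F_p$.

Allow $\infty$ as an exponent. Form $w_{pq}$ from $u_{pq}$ by raising to $\infty$ each exponent that exceeds all exponents occurring in $F_p$. Then $w_{pq}$ is divisible by $F_q$, and it is still not divisible by $F_p$.

For fixed $p$ there are only finitely many possible values of $w_{pq}$. Keep $F_1$ and infinitely many later $F_q$ having the same $w_{1q}$. Do the same with the next surviving set in place of $F_1$, and so on. In the resulting subsequence, $w_{pq}=w_p$ depends only on $p$.

Every sequence in $\mathbb N\cup\{\infty\}$ has a weakly increasing subsequence. Applying this to each exponent in turn gives $p<q$ such that $w_p$ divides $w_q$. But $F_q$ divides $w_p$ and does not divide $w_q$, a contradiction. ∎

This adapts Maclagan's pigeonhole argument for artinian ideals, with infinite exponents in place of her use of primary decomposition. Other proofs are in [AH, AP].

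## 3. Proof of Theorem 1

### Step 1. Choice of $D$

Let $E_i$ be the set of coordinates on the ambient space of $X_i$. We regard $E_1,\dots,E_s$ as disjoint sets of variables, and give the coordinates on $K^{d_{ij}}$ the *colour* $j$. The *multidegree* $\deg u\in\mathbb N^r$ of a monomial $u$ records its degree in each colour.

For $b\in\mathbb N^r$, put $|b|=b_1+\dots+b_r$. Let $<$ be the lexicographic order on $\mathbb N^r$. It is a well-order, it is compatible with addition, and its least element is $0$.

For monomials $u,v$ in $E_i$, write $u\sim_i v$ if they agree as functions on $X_i$. This equivalence relation is preserved under multiplication by monomials in $E_i$. For $b>c$ in $\mathbb N^r$, define the finite set
$$F(b,c)=\{u:\ \deg u=b,\text{ and } u\sim_i v\text{ for some $i$ and some $v$ with }\deg v=c\}.$$

Choose $D\ge2$ so that the following hold.

**(A)** For all $b>c$ there are $b'>c'$ with $|b'|,|c'|\le D$ such that $F(b',c')$ divides $F(b,c)$.

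**(B)** For each $i$, the ideal of $K[E_i]$ generated by the binomials $u-v$ with $u\sim_i v$ and $\deg u=\deg v$ is generated by those among them of total degree at most $D$.

Lemma 2 gives (A), and Hilbert's basis theorem gives (B). We show that this $D$ works.

### Step 2. Translation into tables

The empty product is the point $\mathbf 1\in K^r$, which is defined by linear binomials. So consider a product $X_{i_1}*\cdots*X_{i_n}$ with $n\ge1$, where repeated indices are allowed. Since $*$ is polynomial in each argument, the ideal $I$ of this product is the ideal of the set
$$Y=\{x_1*\cdots*x_n: x_k\in X_{i_k}\}.$$
Let $J$ be the ideal generated by the binomials in $I$ of degree at most $D$. We must show that $I=J$.

The coordinates on the ambient space are $z_{e_1\dots e_n}$, where the $e_k\in E_{i_k}$ all have the same colour. View a monomial $m\in K[z]$ as a table with one row $(e_1,\dots,e_n)$ for each of its factors. Let $m_k$ be the product of the entries in column $k$. Then
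$$m(x_1*\cdots*x_n)=m_1(x_1)\cdots m_n(x_n).$$
Since we may set all but one of the $x_k$ equal to $\mathbf 1$, it follows that
$$m-m'\in I\iff m_k\sim_{i_k}m'_k\ \text{ for all }k. \tag{1}$$

These binomials span $I$. Indeed, $Y$ is a monoid under coordinatewise multiplication, and monomials restrict to monoid homomorphisms $Y\to(K,\cdot)$. Distinct homomorphisms are linearly independent, by Dedekind's argument: a shortest nontrivial relation $\sum_l\gamma_l\chi_l=0$ has at least two terms, and any $y$ with $\chi_1(y)\ne\chi_2(y)$ yields the shorter nontrivial relation $\sum_l\gamma_l(\chi_l(y)-\chi_1(y))\chi_l=0$.

Call a tuple $\mathbf u=(u_1,\dots,u_n)$, with $u_k$ a monomial in $E_{i_k}$, *balanced* if all the $u_k$ have the same multidegree. Denote this multidegree by $\deg\mathbf u$. The balanced tuples are exactly the tuples $(m_1,\dots,m_n)$ that come from tables.

Two tables with the same tuple differ, up to the order of their rows, by a sequence of swaps of two entries of the same colour in one column. A swap affects only two rows, so it changes the monomial by a multiple of a quadratic binomial in $I$. Hence each balanced tuple $\mathbf u$ determines a class $[\mathbf u]\in K[z]/J$. Stacking tables shows that $[\mathbf u\mathbf w]=[\mathbf u][\mathbf w]$, where tuples are multiplied entrywise.

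Write $\mathbf u\sim\mathbf v$ if $u_k\sim_{i_k}v_k$ for all $k$. It remains to prove, for balanced tuples, that
$$\mathbf u\sim\mathbf v\ \Longrightarrow\ [\mathbf u]=[\mathbf v]. \tag{2}$$
By the definition of $J$, this holds when $|\deg\mathbf u|$ and $|\deg\mathbf v|$ are at most $D$.

### Step 3. Equal multidegrees

Suppose that $\mathbf u\sim\mathbf v$ and $\deg\mathbf u=\deg\mathbf v=b$. Replacing the $u_k$ by the $v_k$ one at a time keeps the tuple balanced. So we may assume that they differ in just one position, say $\mathbf u=(u_1,\mathbf t)$ and $\mathbf v=(v_1,\mathbf t)$.

By (B), $u_1-v_1$ is a linear combination of binomials $fh-gh$ of multidegree $b$, where $f,g,h$ are monomials, $f\sim_{i_1}g$, and $f,g$ have a common multidegree $b'$ with $|b'|\le D$. For each such binomial, $b'$ is at most $b$ in every coordinate. We can therefore factor $\mathbf t=\mathbf t'\mathbf t''$ with all entries of $\mathbf t'$ of multidegree $b'$. Then
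$$[fh,\mathbf t]=[f,\mathbf t'][h,\mathbf t'']=[g,\mathbf t'][h,\mathbf t'']=[gh,\mathbf t].$$
So the linear map that sends each monomial $w\in K[E_{i_1}]$ of multidegree $b$ to $[w,\mathbf t]$ kills $u_1-v_1$. That is, $[\mathbf u]=[\mathbf v]$.

### Step 4. Descent

We now prove (2) by induction on $\deg\mathbf u+\deg\mathbf v$ in the well-order $<$. By Step 3 and symmetry, we may assume that
$$b=\deg\mathbf u\ >\ c=\deg\mathbf v.$$
Take $b'>c'$ as in (A). Every $u_k$ lies in $F(b,c)$, so $u_k=u'_kw_k$ for some $u'_k\in F(b',c')$.

Since $b'\neq0$, the monomial $u'_k$ is not constant, so $E_{i_k}$ is the only one of the $E_i$ in which it is a monomial. Hence $u'_k\sim_{i_k}v'_k$ for some $v'_k$ of multidegree $c'$.

The vectors $b'$ and $c'$ do not depend on $k$, so the tuples $\mathbf u'$, $\mathbf v'$ and $\mathbf w$ are balanced. Since $\mathbf u'\sim\mathbf v'$ and $|b'|,|c'|\le D$, we get
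$$[\mathbf u]=[\mathbf u'][\mathbf w]=[\mathbf v'][\mathbf w]=[\mathbf v'\mathbf w].$$
Moreover, $\mathbf v'\mathbf w\sim\mathbf u\sim\mathbf v$ and $\deg(\mathbf v'\mathbf w)=c'+(b-b')<b$. By induction, $[\mathbf v'\mathbf w]=[\mathbf v]$. This proves (2), and with it Theorem 1. ∎

## 4. Markov random fields

Let $G$ be a finite graph with a finite set of states at each node. Let $P_G$ be the set of complex functions of the joint state that are products of factors, each depending only on the states in one clique. Using only maximal cliques gives the same set, so $P_G$ is the image of the usual monomial parametrisation of the graphical model. Let $I_G$ be its ideal.

**Corollary 3** [DO]. *Let $G_1,\dots,G_s$ be graphs with a common induced subgraph $H$, and fix a finite set of states at each node. There is a number $D$ such that $I_G$ is generated by binomials of degree at most $D$ whenever $G$ is obtained by gluing copies of the $G_i$ along $H$.*

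*Proof.* Each $P_{G_i}$ is Hadamard-stable. Take the joint states of $H$ as colours, and colour a joint state of $G_i$ by its restriction to $H$.

Let $G$ be glued from copies of $G_{i_1},\dots,G_{i_n}$, with $n\ge1$. For $x_k\in P_{G_{i_k}}$, the vector $x_1*\cdots*x_n$ is the function
$$\beta\longmapsto\prod_{k=1}^n x_k(\beta|_{\text{copy }k})$$
on the joint states of $G$. The cliques of $G$ are exactly the cliques of the copies, because $H$ is induced in each copy and no edge joins nodes outside $H$ in different copies. So these functions make up exactly $P_G$, and Theorem 1 applies.

The case $n=0$ contributes just one further toric ideal, which is covered by enlarging $D$. ∎

## 5. Variants

Draisma and Oosterhof remark that finitely many combinatorial types of binomials suffice. This also follows here. A binomial of degree at most $D$ is a pair of tables with at most $D$ rows each. If we write one above the other, only finitely many different columns are possible. By (1), all our generators therefore arise from finitely many by repeating and permuting columns.

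They also remark that the degree bound holds for subschemes, and without the assumption $\mathbf 1\in X_i$. The next statement covers both. Its hypothesis says that each subscheme $\operatorname{Spec}A_i$ is closed under coordinatewise multiplication. For sets $X_i$, take $A_i$ to be the ring of polynomial functions on $X_i$. The polynomial functions on a product of sets form the tensor product of these rings.

**Theorem 4.** *For $i=1,\dots,s$, let $A_i=K[E_i]/\mathfrak a_i$. Suppose that $e\mapsto e\otimes e$, for $e\in E_i$, induces an algebra homomorphism $\Delta:A_i\to A_i\otimes A_i$. Then the kernel $I$ of*
$$K[z]\to A_{i_1}\otimes\cdots\otimes A_{i_n},\qquad z_{e_1\dots e_n}\mapsto e_1\otimes\cdots\otimes e_n,$$
*is generated by monomials and binomials whose degrees are bounded independently of $n$ and $i_1,\dots,i_n$.*

*Proof.* Let $u\sim_i v$ now mean $u-v\in\mathfrak a_i$. Choose a basis $(g_l)$ of $A_i$ consisting of images of monomials. If $g=\sum_l\gamma_lg_l$ is the image of any monomial, then $\Delta g=g\otimes g$ gives $\gamma_l^2=\gamma_l$, and $\gamma_l\gamma_{l'}=0$ for $l\ne l'$. So $g$ is zero or a basis element.

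Each table therefore maps to zero or to an element of the tensor product basis. Hence $I$ is spanned by two kinds of elements:

- the binomials $m-m'$ with $m_k\sim_{i_k}m'_k$ for all $k$;
- the monomials $m$ with $m_k\in\mathfrak a_{i_k}$ for some $k$.

The choice of $D$ and the proof of (2) used only that each $\sim_i$ is an equivalence relation preserved under multiplication, and that these binomials lie in $I$. So all these binomials lie in $J$, as before.

By Hilbert's basis theorem, we may enlarge $D$ so that every monomial in each $\mathfrak a_i$ is divisible by a monomial in $\mathfrak a_i$ of degree at most $D$. If $m_k\in\mathfrak a_{i_k}$, then at most $D$ rows of $m$ supply such a divisor of $m_k$. These rows form a monomial in $I$ that divides $m$. ∎
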